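\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\ddbar{i\partial\bar{\partial}}
\def\Ric{\mathrm{Ric}}
\def\MA{\mathrm{MA}}
\def\Vol{\mathrm{Vol}}
\def\Capa{\mathrm{Cap}}
\def\tr{\mathrm{tr}}
\def\Xreg{X^{\mathrm{reg}}}

\title{The sharp entropy exponent for K\"ahler currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact normal K\"ahler space of dimension $n\geq 2$. We prove that a positive current of full mass in a K\"ahler class, with Ricci curvature bounded below and volume density in $L(\log L)^{n-1}$, is a K\"ahler current, with a uniform lower bound. The potential need not be bounded, nor smooth anywhere. Examples show that the exponent $n-1$ is optimal in every dimension. We also show that under the same Ricci bound, an $L(\log L)^n$ bound for the density improves to an $L^p$ bound for some $p>1$. This exponent is optimal too.
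\end{abstract}

\maketitle

\section{Introduction}

The singular K\"ahler-Einstein metrics of Eyssidieux-Guedj-Zeriahi~\cite{EGZ} are constructed as closed positive currents. To study their geometry one needs to know that they are \emph{K\"ahler currents}, meaning that they dominate a smooth K\"ahler metric. After partial results of Guedj-Guenancia-Zeriahi~\cite{GGZ} and Sz\'ekelyhidi~\cite{Sz}, this was proved for all klt pairs by Chen-Chiu-Hallgren-Sz\'ekelyhidi-T\^o-Tong~\cite{CCHSTT}. Their general result \cite[Theorem 1.2]{CCHSTT} applies to currents with Ricci curvature bounded below, under three further assumptions: the potential is bounded, it is smooth on the regular set away from a divisor, and the volume density is in $L^p$ for some $p>1$.

Our main result removes the smoothness assumption, weakens boundedness to the condition of full mass, and replaces $L^p$ by the largest possible space of the form $L(\log L)^q$. Below $\omega^n$ denotes the non-pluripolar product, $F_+=\max\{F,0\}$, and $X$ is always connected.

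\begin{theorem}\label{thm:main}
Let $(X,\omega_X)$ be a compact normal K\"ahler space of dimension $n\geq 2$. Let $\omega=\omega_X+\ddbar u$ be a positive current such that, for some $A,K>0$,
\begin{enumerate}
\item $\omega^n=e^F\omega_X^n$, with $F\in L^1(\omega_X^n)$ and $\int_X\omega^n=\int_X\omega_X^n$,
\item $\int_X F_+^{\,n-1}\,\omega^n\leq K$,
\item $\Ric(\omega):=\Ric(\omega_X)-\ddbar F\geq -A(\omega+\omega_X)$ as currents on $\Xreg$.
\end{enumerate}
Then $\omega\geq C^{-1}\omega_X$, where $C$ depends only on $(X,\omega_X)$, $A$ and $K$. Moreover $u$ is locally bounded outside a finite set.
\end{theorem}

On surfaces, (2) is simply a bound on the entropy. The exponent cannot be lowered, even on projective manifolds.

\begin{theorem}\label{thm:example}
For each $n\geq2$ there is a positive current $\omega$ in a K\"ahler class on $\mathbb{P}^{n-1}\times\mathbb{P}^1$ which is a smooth K\"ahler metric outside a curve, satisfies (1) and (3), and has
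\[ \int_{\{F>s\}}\omega^n\leq Cs^{-(n-1)}\qquad\text{for all } s\geq 1, \]
but is not a K\"ahler current. In particular Theorem~\ref{thm:main} fails if $n-1$ is replaced in (2) by any smaller positive exponent.
\end{theorem}

The exponent $n-1$ lies below the range $q>n$ in which an $L(\log L)^q$ bound gives Ko\l odziej's $L^\infty$ estimate~\cite{Kol} and the heat kernel estimates of Guo-Phong-Song-Sturm~\cite{GPSS} used in \cite{CCHSTT}. Our next result locates the exponent at which unbounded potentials appear.

\begin{theorem}\label{thm:critical}
In the setting of Theorem~\ref{thm:main}, suppose that $\int_XF_+^{\,n}\,\omega^n\leq K$. Then
\[ \mathrm{osc}_X\,u+\Vert e^F\Vert_{L^p(\omega_X^n)}\leq C, \]
for some $p>1$ and $C$ depending only on $(X,\omega_X)$, $A$ and $K$. On the other hand, on $\mathbb{P}^n$ there is a current satisfying (1), (3) and $\int F_+^q\,\omega^n<\infty$ for all $0<q<n$, which has unbounded potential and infinite diameter.
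\end{theorem}

Let us compare these statements with the work that has followed \cite{CCHSTT}. Guo-Song-Sturm~\cite{GSS1,GSS2} obtain K\"ahler current and RCD properties on manifolds and on klt spaces, including for some currents that are not generically smooth. They assume bounded potentials and $L^p$ densities. Fu-Song~\cite[Proposition 3.4]{FS} treat the unbounded potentials of twisted K\"ahler-Einstein metrics on projective log canonical pairs, and obtain strict positivity on compact subsets of the klt locus. The estimate in Theorem~\ref{thm:main} holds across the poles of the potential. As far as we know, it is new even for smooth metrics on a fixed manifold.

The proof has three steps. The first is a Schwarz lemma which does not use (2).

\begin{theorem}\label{thm:schwarz}
Suppose that $\omega$ satisfies (1) and (3). Let $\delta\in(0,1)$, and let $\psi\leq u$ be a $(1-\delta)\omega_X$-psh function. Then
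\[ \omega\geq c\,e^{B(\psi-u)}\omega_X, \]
where $c,B>0$ depend only on $(X,\omega_X)$, $A$ and $\delta$. In particular, $\omega$ is a K\"ahler current if and only if $u$ differs by a bounded function from the potential of some K\"ahler current in $[\omega_X]$.
\end{theorem}

We use the idea from \cite{CCHSTT} of approximating $\omega$ with an error in the Ricci bound that is small in $L^1$ (see also Guenancia~\cite{Gue}), and a barrier in the Chern-Lu inequality as in \cite{FS}. An integration over a superlevel set takes the place of the heat kernel estimates.

The second step is the main new ingredient, and is where the exponent $n-1$ arises. A potential with $N$ logarithmic poles, each of weight $1/N$, has Monge-Amp\`ere mass of order $N^{-(n-1)}$ at its poles. Placing the poles at weighted Fekete points, we show that (2) bounds $u$ from below by such potentials, up to a slowly growing error and outside a very small set.

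In the third step we combine this with (3) and the Ohsawa-Takegoshi theorem to show that $u$ is singular at only finitely many points. These can be enclosed in coordinate balls, where it is easy to construct $\psi$ with $u-\psi$ bounded.

The constants in Theorems~\ref{thm:main} and \ref{thm:critical} come from a compactness argument and are not effective. Also, the exponents are optimal among the spaces $L(\log L)^q$, but we do not determine the exact threshold among all Orlicz spaces. Theorem~\ref{thm:example} shows that the weight in (2) cannot be divided by $\log^{1+\epsilon}(2+F_+)$ for any $\epsilon>0$.

Section~\ref{sec:background} fixes notation and lists the results that we quote. The three steps occupy Sections~\ref{sec:schwarz}, \ref{sec:log} and \ref{sec:main}, and the examples are in Section~\ref{sec:examples}.

\section{Background}\label{sec:background}

A smooth K\"ahler metric $\omega_X$ is by definition the restriction of a K\"ahler metric under local embeddings of $X$ in $\mathbb{C}^N$. Its bisectional curvature on $\Xreg$ is therefore bounded above. After scaling we assume that $dV=\omega_X^n$ is a probability measure. Volumes and $L^p$ norms refer to $dV$ unless another measure is indicated. We normalize $\sup_Xu=0$.

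Fix a resolution $\pi:Y\to X$ which is an isomorphism over $\Xreg$, carries a K\"ahler metric $\omega_Y$, and has locally principal Jacobian ideal. With $\theta=\pi^*\omega_X$ we then have
\[ \theta^n=|s|^2\omega_Y^n. \]
Here $s$ defines an effective divisor $E$ with support $\pi^{-1}(X\setminus\Xreg)$, and $|\cdot|$ is a smooth metric on $\mathcal{O}(E)$, with curvature $\Theta$. We identify $\omega_X$-psh functions on $X$ with $\theta$-psh functions on $Y$.

We write $\MA(v)=(\omega_X+\ddbar v)^n$, and say that $v$ has full mass if $\int\MA(v)=1$. The capacity $\Capa(S)$ is the supremum of $\int_S\MA(w)$ over $\omega_X$-psh functions $-1\leq w\leq0$. We will use the following facts.

\begin{itemize}
\item[(P1)] Every probability measure with bounded density equals $\MA(v)$ for a bounded $v$. If $p>1$, $f\geq0$ and $\Vert f\Vert_{L^p}\leq1$, then there is an $\omega_X$-psh function $v$ with $-C_p\leq v\leq0$ and $\MA(v)\geq f\,dV$. See \cite{EGZ}.
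\item[(P2)] If $v,w$ are $\omega_X$-psh and $v$ has full mass, then $\int_{\{v<w\}}\MA(w)\leq\int_{\{v<w\}}\MA(v)$. See \cite{BEGZ}.
\item[(P3)] There are $\alpha,C>0$ such that $\Vol\{v<-t\}\leq Ce^{-\alpha t}$ for all $\omega_X$-psh $v$ with $\sup v=0$, and $\Vol(S)\leq C\exp(-\alpha\,\Capa(S)^{-1/n})$ for all Borel sets $S$. See \cite{EGZ,BEGZ}.
\item[(P4)] If $v$ has full mass, then it also has full mass with respect to $\theta+\omega_Y$, and its Lelong numbers on $Y$ vanish \cite[Theorem 1.1]{DDL1}. So if $v_i\to v$ in $L^1$, with $v_i$ all $\omega_X$-psh, then $\limsup_i\int e^{-qv_i}dV<\infty$ for every $q>0$, by Demailly-Koll\'ar~\cite{DK}.
\item[(P5)] If $\MA(v_i)\geq f_i\,dV$ with $f_i\geq 0$, and $v_i\to v$, $f_i\to f$ in $L^1$, then $\MA(v)\geq f\,dV$. See \cite[Lemma 2.8]{DDL2}.
\end{itemize}

Suppose that $\omega$ satisfies (1) and (3). Define
\[ G=Au-F,\qquad \nu=e^{-G}dV,\qquad\text{so that}\qquad\omega^n=e^{Au}\nu. \]
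The measure $\nu$ may have infinite mass. Condition (3) is equivalent to
\begin{equation}\label{eq:G}
\ddbar G+\Ric(\omega_X)\geq-2A\omega_X\quad\text{on }\Xreg.
\end{equation}
Since $\Ric(\omega_X)$ is bounded above, $G$ agrees almost everywhere with an $A_1\omega_X$-psh function on $\Xreg$, where $A_1\geq2A$ depends only on $A$ and $\omega_X$. This function extends to $X$ by Grauert-Remmert~\cite{GR}, and we always use this representative. Thus $G$ is quasi-psh on $Y$, and \eqref{eq:G} extends across $E$ as
\begin{equation}\label{eq:GY}
\ddbar G+\Ric(\omega_Y)+\Theta\geq-2A\theta.
\end{equation}

\section{A Schwarz lemma for unbounded potentials}\label{sec:schwarz}

This section contains the proof of Theorem~\ref{thm:schwarz}. We first extend the approximation in \cite[Proposition 3.1]{CCHSTT} to currents of full mass. Let $\theta_j=\theta+2^{-j}\omega_Y$ for $j\geq1$.

\begin{proposition}\label{prop:approx}
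Suppose that $\omega$ satisfies (1) and (3). There are smooth K\"ahler metrics $\omega_j=\theta_j+\ddbar u_j$ and continuous $(1,1)$-forms $\eta_j\geq0$ on $Y$ such that:
\begin{itemize}
\item[(a)] $u_j\geq u-1$, and $u_j\to u$ pointwise and in $L^1$,
\item[(b)] the densities $\omega_j^n/\omega_Y^n$ converge almost everywhere to a positive limit,
\item[(c)] $\Ric(\omega_j)\geq-A(\omega_j+\theta)-\eta_j$, and $\int_Y\eta_j\wedge\omega_j^{n-1}\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:GY} and Demailly's regularization \cite[Theorem 4.1]{D94}, there are smooth functions $G_j\searrow G$ with
\[ \ddbar G_j+\Ric(\omega_Y)+\Theta\geq-2A\theta-\lambda_j\omega_Y. \]
The $\lambda_j\geq0$ are continuous functions, decreasing at each point to a fixed multiple of the Lelong number of $G$. For $\epsilon\geq0$ let $u_{j,\epsilon}$ be the bounded solution of
\begin{equation}\label{eq:approx}
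(\theta_j+\ddbar u_{j,\epsilon})^n=e^{Au_{j,\epsilon}-G_j}(|s|^2+\epsilon)\,\omega_Y^n.
\end{equation}
It exists by \cite{Yau,EGZ}, and is smooth for $\epsilon>0$. Every $\theta_j$-psh subsolution $w$ of \eqref{eq:approx} satisfies $w\leq u_{j,\epsilon}$. Indeed $\max\{w,u_{j,\epsilon}\}$ is a bounded subsolution with the same total mass as $u_{j,\epsilon}$, so the two agree.

It follows that $u\leq u_{j+1,0}\leq u_{j,0}$. By Fatou's lemma the limit $u'\geq u$ of this sequence satisfies
\[ \int e^{Au'}d\nu\leq\lim_j\int\theta_j^n=1=\int e^{Au}d\nu, \]
so $u'=u$. Next, $u_{j,\epsilon}\leq u_{j,0}$. Conversely, given a small $\tau>0$, the function $(1-\tau)u_{j,0}-C_j\tau$ is a subsolution of \eqref{eq:approx} for small $\epsilon$, because its Monge-Amp\`ere measure is at least $(1-\tau)^n(\theta_j+\ddbar u_{j,0})^n+\tau^n\theta_j^n$. So we can choose $\epsilon_j\searrow0$ such that $u_j=u_{j,\epsilon_j}$ satisfies $u_{j,0}-2^{-j}\leq u_j\leq u_{j,0}$. Then $u_j+2^{1-j}\searrow u$, and (a), (b) follow.

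Let $\kappa_j=\epsilon_j/(|s|^2+\epsilon_j)$. We have
\[ \beta_j:=\ddbar\log(|s|^2+\epsilon_j)+\Theta=\frac{\epsilon_j\, i\,Ds\wedge\overline{Ds}}{(|s|^2+\epsilon_j)^2}+\kappa_j\Theta\geq-C\kappa_j\omega_Y. \]
Hence $\eta_j=\beta_j+(C\kappa_j+\lambda_j)\omega_Y$ is semipositive. From \eqref{eq:approx} we get
\[ \Ric(\omega_j)=-A(\omega_j-\theta_j)+\ddbar G_j+\Ric(\omega_Y)+\Theta-\beta_j\geq-A(\omega_j+\theta)-\eta_j. \]
Since $\dim\pi(E)\leq n-2$, we have $\int\beta_j\wedge\omega_j^{n-1}=2\pi\int_E\theta_j^{n-1}\to0$.

For the remaining term, note that $\omega_Y\wedge\omega_j^{n-1}\leq\mu_j:=(\theta+\omega_Y+\ddbar u_j)^n$. The Monge-Amp\`ere operator is continuous along decreasing sequences whose limit has full mass \cite{GZ}. So by (P4) the $\mu_j$ converge weakly to a measure $\mu$ which does not charge pluripolar sets. The continuous functions $C\kappa_j+\lambda_j$ decrease to zero outside the pluripolar set $E\cup\{G=-\infty\}$. Therefore
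\[ \limsup_{j\to\infty}\int(C\kappa_j+\lambda_j)\,d\mu_j\leq\lim_{k\to\infty}\int(C\kappa_k+\lambda_k)\,d\mu=0, \]
which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schwarz}]
Let $h_j=\tr_{\omega_j}\theta$ and $\Delta_j=\tr_{\omega_j}\ddbar$. On $Y\setminus E$ the Chern-Lu inequality and Proposition~\ref{prop:approx}(c) give
\[ \Delta_j\log h_j\geq-A-(A+B_0)h_j-\tr_{\omega_j}\eta_j, \]
where $B_0\geq0$ depends on the upper bound for the curvature of $\omega_X$. The right hand side is negative, and $\log(1+h_j)$ is a convex function of $\log h_j$ with derivative in $(0,1)$. So $\Delta_j\log(1+h_j)$ has the same lower bound, and by continuity this holds on all of $Y$. We also have $\Delta_j(\psi-u_j)\geq\delta h_j-n$ as distributions.

Set $B=(A+B_0+1)/\delta$ and $C_0=A+nB$. The function $w_j=\log(1+h_j)+B(\psi-u_j)$ satisfies
\[ \Delta_jw_j\geq f_j:=h_j-C_0-\tr_{\omega_j}\eta_j. \]
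It follows that $\int_{\{w_j>k\}}f_j\,\omega_j^n\leq0$ for every $k$. To see this, fix $j$ and smooth $w_j$ and the continuous function $f_j$ by the heat semigroup of $\omega_j$, which preserves the inequality. Then use that $\int\tau(w)\Delta_jw\,\omega_j^n\leq0$ for smooth $w$ and smooth nondecreasing $\tau$ with values in $[0,1]$. Finally remove the smoothing, and let $\tau$ increase to $\mathbf{1}_{(k,\infty)}$.

Take $k=B+\log(C_0+2)$. Since $\psi-u_j\leq1$, we have $h_j-C_0\geq1$ on $\{w_j>k\}$. Thus
\[ \int_{\{w_j>k\}}\omega_j^n\leq n\int_Y\eta_j\wedge\omega_j^{n-1}\to0. \]
By Proposition~\ref{prop:approx}(b), the $\omega_Y^n$-measure of $\{w_j>k\}$ also tends to zero. As $\theta\leq h_j\omega_j$, we have
\[ \omega_j\geq\mathbf{1}_{\{w_j\leq k\}}\,e^{-k}e^{B(\psi-u_j)}\,\theta. \]
Letting $j\to\infty$ and using dominated convergence gives the estimate, with $c=e^{-k}$. The last assertion of the theorem is an immediate consequence.
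\end{proof}

\section{Lower bounds by logarithmic potentials}\label{sec:log}

The Ricci curvature plays no role in this section. Fix a distance $d\leq1$ on $X$ which is locally comparable to the Euclidean distance in the local embeddings, and write $B(x,r)$ for its closed balls.

Choose finitely many embeddings $z_a:U_a\to\mathbb{C}^{N_a}$ covering $X$, a subordinate partition of unity $\chi_a$, and cutoff functions $\xi_a\in C_c^\infty(U_a)$ equal to 1 near the support of $\chi_a$. Define
\[ \ell(x,y)=c_0\sum_a\chi_a(y)\,\xi_a(x)\log|z_a(x)-z_a(y)|-C. \]
For small $c_0>0$ and suitable $C,C_1$, each $\ell(\cdot,y)$ is $\frac12\omega_X$-psh, and
\[ c_0\log d-C_1\leq\ell\leq c_0\log d. \]
For a finitely supported probability measure $\sigma$ we set $P_\sigma=\int\ell(\cdot,y)\,d\sigma(y)\leq0$. For $r\in(0,1)$ we will use the truncations
\[ \ell_r=\max\{\ell,c_0\log r-C_1\},\qquad L_r=c_0\log\max\{d,r\}, \]
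which satisfy $L_r-C_1\leq\ell_r\leq L_r\leq0$.

If $p\in\Xreg$, then $\ell(\cdot,p)$ has residual Monge-Amp\`ere mass $\gamma_0=(\pi c_0)^n\leq 1$ at $p$, and so it has mass $1-\gamma_0$ on $X\setminus\{p\}$. Since $\ell_r(\cdot,p)$ is bounded and equals $\ell(\cdot,p)$ outside $B(p,r)$, we get
\begin{equation}\label{eq:mass}
\int_{B(p,r)}\MA(\ell_r(\cdot,p))\geq\gamma_0\qquad\text{for }p\in\Xreg.
\end{equation}

The next lemma serves as a substitute for a modulus of continuity.

\begin{lemma}\label{lem:good}
There are $C,\gamma>0$ with the following property. If $v$ is $\omega_X$-psh, $\sup v=0$ and $r\in(0,1)$, then there is a Borel set $Z\supset X\setminus\Xreg$ with $\Vol(Z)\leq Cr^\gamma$, such that $v\leq v(x)+1$ on $B(x,r)$ for all $x\notin Z$.
\end{lemma}

\begin{proof}
We may assume that $r$ is small. If $\pi(y)=\pi(y')$, then $y=y'$ or $y\in E$. The \L ojasiewicz inequality on $Y\times Y$ therefore gives
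\[ d(\pi(y),\pi(y'))\geq c\,\min\{d_Y(y,y'),d_Y(y,E)\}^M \]
for some $c,M>0$. Set $\rho=(r/c)^{1/M}$. If $y$ is outside the closed $\rho$-neighborhood of $E$, which has volume $O(\rho^2)$, then $\pi^{-1}B(\pi(y),r)\subset B_Y(y,\rho)$.

We can now work in finitely many coordinate charts of $Y$. Adding a smooth function, we may assume that $v$ is negative and psh, with bounded $L^1$ norm. Let $v_R(y)$ be its average over the ball of radius $R$ about $y$. For $|y'-y|\leq C\rho$, the mean value inequality on the ball of radius $R+C\rho$ about $y'$ gives
\[ v(y')-v(y)\leq v_R(y)-v(y)+C'\rho R^{-1}|v_R(y)|. \]
The Laplacian of $v$ has locally bounded mass, so on a smaller chart the right hand side has $L^1$ norm $O(R^2+\rho/R)$. We take $R=\rho^{1/3}$ and apply Chebyshev's inequality.
\end{proof}

The following is the key estimate.

\begin{proposition}\label{prop:fekete}
Let $t\geq2$ and $0\leq f\leq e^t$, and suppose that $m=\int f\,dV\leq\gamma_0/3$. Let $v$ be the bounded solution of $\MA(v)=(f+1-m)\,dV$ with $\sup v=0$. Then, with $C$ depending only on $(X,\omega_X)$,
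\begin{itemize}
\item[(a)] $v\geq P_\sigma-C\big(\log t+t\,m^{1/(n-1)}\big)$ for some finitely supported probability measure $\sigma$,
\item[(b)] $v\geq-C\big(\log t+t\,m^{1/n}\big)$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:good} with $r=e^{-\Lambda t}$. We fix $\Lambda$ so large that $2^{n+1}(e^t+1)\mathbf{1}_Z$ has $L^2$ norm at most 1.

We first show that $Z$ can be ignored: if $\varphi$ is a bounded $\frac12\omega_X$-psh function, then
\begin{equation}\label{eq:extend}
v\geq\varphi\ \text{ on }X\setminus Z\quad\Longrightarrow\quad v\geq\varphi-C\ \text{ on }X.
\end{equation}
By (P1) there is an $\omega_X$-psh function $-C\leq w\leq0$ with $\MA(w)\geq2^{n+1}\mathbf{1}_Z\MA(v)$. The set $S=\{v<\varphi+w/2\}$ lies in $Z$, so $\MA(\varphi+w/2)\geq2\MA(v)$ on $S$. By (P2) we get $\int_S\MA(v)=0$. Since $\MA(v)\geq\frac12dV$, the set $S$ has zero volume and is therefore empty. This proves \eqref{eq:extend}.

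Next, by (P3) we can choose $b=C\log t$ such that $\Vol\{v<-b\}\leq\gamma_0t^{-n}/3$. Put $m'=m+\gamma_0t^{-n}/3\leq2\gamma_0/3$. By (P2), every $\omega_X$-psh function $\varphi\leq0$ satisfies
\begin{equation}\label{eq:small}
\int_{\{v<\varphi-b\}}\MA(\varphi)\leq\int_{\{v<-b\}}\MA(v)\leq m'.
\end{equation}

(a) Let $N\geq1$ be the largest integer with $\gamma_0N^{1-n}>m'$. Then
\begin{equation}\label{eq:N}
N^{-1}\leq2(m'/\gamma_0)^{1/(n-1)}\leq C\big(m^{1/(n-1)}+t^{-1}\big).
\end{equation}
Choose points $p_1,\dots,p_N\in X\setminus Z$, not necessarily distinct, at which the bounded function
\[ \frac1N\sum_{i<j}L_r(p_i,p_j)-\sum_iv(p_i) \]
is within 1 of its supremum over $(X\setminus Z)^N$. Let $Q_i=\frac1N\sum_{j\neq i}L_r(\cdot,p_j)-v$. Varying one point at a time shows that
\begin{equation}\label{eq:Q}
Q_i\leq Q_i(p_i)+1\quad\text{on }X\setminus Z,\quad\text{for every }i.
\end{equation}
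Let $\varphi=\frac1N\sum_j\ell_r(\cdot,p_j)$. We have $\MA(\varphi)\geq N^{-n}\sum_j\MA(\ell_r(\cdot,p_j))$. By \eqref{eq:mass}, the measure $\MA(\varphi)$ has mass at least $\gamma_0N^{1-n}>m'$ on $\bigcup_jB(p_j,r)$. By \eqref{eq:small} there are then an index $i$ and a point $x\in B(p_i,r)$ with $v(x)\geq\varphi(x)-b$.

Now $v(p_i)\geq v(x)-1$ because $p_i\notin Z$, and $L_r(x,p_j)\geq L_r(p_i,p_j)-c_0\log2$ for all $j$. Hence
\[ Q_i(p_i)\leq-\frac1NL_r(p_i,p_i)+b+C=\frac{c_0\Lambda t}{N}+b+C. \]
Since $\varphi-v\leq Q_i$, the inequalities \eqref{eq:N} and \eqref{eq:Q} give $v\geq\varphi-C(\log t+t\,m^{1/(n-1)})$ on $X\setminus Z$. By \eqref{eq:extend} this holds on all of $X$ with a larger $C$. Finally $\varphi\geq P_\sigma$ for $\sigma=\frac1N\sum_j\delta_{p_j}$.

(b) Choose $p\notin Z$ with $v(p)\leq\inf_{X\setminus Z}v+1$. Define $\lambda\in(0,1]$ by $\lambda^n\gamma_0=\frac32m'$, and let $\varphi=\lambda\ell_r(\cdot,p)$. By \eqref{eq:mass} and \eqref{eq:small} there is a point $x\in B(p,r)$ with $v(x)\geq\varphi(x)-b$. Thus $v\geq-\lambda(c_0\Lambda t+C_1)-b-2$ on $X\setminus Z$. As $\lambda\leq C(m^{1/n}+t^{-1})$, we conclude by applying \eqref{eq:extend} to a constant function.
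\end{proof}

We now apply this to the dyadic pieces of $\omega^n$.

\begin{proposition}\label{prop:lower}
Suppose that $\omega$ satisfies (1) and (2). There are finitely supported probability measures $\sigma_k$, numbers $D_k=o(k)$, and $c,C>0$ such that for all large $k$
\[ \Vol\{u<P_{\sigma_k}-D_k\}\leq C\exp(-c\,4^k). \]
If $\int F_+^n\,\omega^n<\infty$, then this holds with $P_{\sigma_k}$ replaced by $0$.
\end{proposition}

\begin{proof}
For $j\geq 1$ let $f_j=e^F\mathbf{1}_{\{2^{j-1}<F\leq2^j\}}$, $m_j=\int f_j\,dV$ and $a_j=2^{j(n-1)}m_j$. By (2) we have $\sum a_j<\infty$. We can therefore choose a summable sequence $\delta_j\geq j^{-2}$ with $a_j/\delta_j\to0$.

Fix $j_0$ so large that $\sum_{j>j_0}\delta_j\leq1/4$, and such that for all $j>j_0$ Proposition~\ref{prop:fekete} applies to $f=\delta_j^{-n}f_j$ with $t=2^{j+1}$. We obtain bounded $\omega_X$-psh functions $v_j\leq0$ and measures $\sigma_j'$ with $\delta_j^n\MA(v_j)\geq f_j\,dV$ and
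\begin{equation}\label{eq:vj}
\delta_jv_j\geq\delta_jP_{\sigma'_j}-C\big(j\delta_j+(a_j/\delta_j)^{1/(n-1)}\big),\qquad
\delta_jv_j\geq-C\big(j\delta_j+(2^{jn}m_j)^{1/n}\big).
\end{equation}
For $M$ large, the function $f_0=e^F\mathbf{1}_{\{F\leq2^{j_0},\,u<-M\}}$ satisfies $\Vert4^nf_0\Vert_{L^2}\leq1$. Let $v_0$ be the function given by (P1) for $4^nf_0$, and set
\[ b_J=\tfrac14v_0+\sum_{j_0<j\leq J}\delta_jv_j-M. \]
Then $b_J\leq-M$ is $\frac12\omega_X$-psh, and $(\frac12\omega_X+\ddbar b_J)^n\geq\omega^n$ on $\{u<-M,\ F\leq2^J\}$.

Let $-1\leq w\leq0$ be $\omega_X$-psh, and $S=\{u<b_J+w/2\}\subset\{u<-M\}$. By (P2),
\[ \int_{S\cap\{F\leq2^J\}}\omega^n+2^{-n}\int_S\MA(w)\leq\int_S\MA(b_J+w/2)\leq\int_S\omega^n. \]
So $\int_S\MA(w)\leq2^n\int_{\{F>2^J\}}\omega^n\leq C2^{-J}$. It follows that $\Capa\{u<b_J-1\}\leq C2^{-J}$. Taking $J=2nk$, we get from (P3) that
\[ \Vol\{u<b_{2nk}-1\}\leq C\exp(-c\,4^k). \]

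Since $\delta_j$ is summable, $\sum_{j\leq J}j\delta_j=o(J)$. The first inequality in \eqref{eq:vj} then gives $b_J\geq P_\sigma-o(J)$, where $\sigma$ is the normalization of $\sum_{j_0<j\leq J}\delta_j\sigma_j'$. If $\int F_+^n\,\omega^n<\infty$, then $2^{jn}m_j\to0$, and the second inequality gives $b_J\geq-o(J)$.
\end{proof}

\section{The K\"ahler current property with entropy control}\label{sec:main}

Here we prove Theorem~\ref{thm:main} and the estimate in Theorem~\ref{thm:critical}. Let $\Sigma\subset X$ be the closed set of points all of whose neighborhoods have infinite $\nu$-measure.

We use the following local setup. A \emph{standard neighborhood} $U$ of $x\in X$ is the connected component containing $x$ of a small ball $\{|z|<R_0\}$, for a local embedding $z$ with $z(x)=0$. It is Stein, and it is irreducible since $X$ is normal. On $U$ we write $\omega_X=\ddbar\rho$ with $\rho$ smooth and bounded.

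Given a coordinate function $\zeta$ which is not constant on $U$, choose coordinates $z_2,\dots,z_n$ such that $\Omega=d\zeta\wedge dz_2\wedge\dots\wedge dz_n$ is not identically zero. Choose a holomorphic function $h\not\equiv0$ on $U$ vanishing on the singular set and on the zeros of $\Omega$. Then $U'=U\setminus\{h=0\}$ is a Stein manifold, and $(\zeta,z_2,\dots,z_n)$ is a local biholomorphism from $U'$ to $\mathbb{C}^n$. Write $|\Omega|^2$ for the pullback of Lebesgue measure. By \eqref{eq:G} the functions
\begin{equation}\label{eq:H}
H=G+A_1\rho-C_2,\qquad\Phi=H+\log(|\Omega|^2/dV)
\end{equation}
are both psh on $U'$. We choose $C_2$ so that $H\leq0$. The measure $e^{-\Phi}|\Omega|^2=e^{-H}dV$ is comparable to $\nu$. A holomorphic function on $U'$ which is in $L^2(dV)$ extends to $U\cap\Xreg$, and then to $U$ by normality.

\begin{proposition}\label{prop:finite}
Suppose that $\omega$ satisfies (1), (2) and (3). For each standard neighborhood $U$, the functions in $\mathcal{O}(U)\cap L^2(\nu)$ have a discrete set of common zeros. In particular $\Sigma$ is finite. If $\int F_+^n\,\omega^n<\infty$, then $\Sigma$ is empty.
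\end{proposition}

\begin{proof}
In the notation of Proposition~\ref{prop:lower}, let
\[ S_k=\{2^{k-1}<-G\leq2^k\},\qquad N_k=\{u<P_{\sigma_k}-D_k\},\qquad R_k=\{P_{\sigma_k}<-k/(4A)\}. \]
We have $\nu(S_k\cap N_k)\leq C\exp(2^k-c\,4^k)$. For large $k$, on $S_k\setminus(N_k\cup R_k)$ we have $Au\geq-k/2$, and so $F=Au-G\geq2^{k-2}$. Using $\nu=e^{-Au}\omega^n$ and (2), we get
\[ \nu\big(S_k\setminus(N_k\cup R_k)\big)\leq e^{k/2}\int_{\{F\geq2^{k-2}\}}\omega^n\leq Ce^{k/2}2^{-k}. \]
Both bounds are summable, and $\nu$ is finite on sets where $G$ is bounded below. Therefore
\begin{equation}\label{eq:nufinite}
\nu\Big(X\setminus\bigcup_{k\geq k_0}R_k\Big)<\infty\qquad\text{for all large }k_0.
\end{equation}
If $\int F_+^n\,\omega^n<\infty$, the same argument applies with $R_k=\emptyset$, so $\nu(X)<\infty$ and $\Sigma=\emptyset$.

Now let $\zeta$ be a nonconstant coordinate function on $U$, extended to a Lipschitz function from $X$ to a disk $\mathbb{D}$. For $y\in\mathbb{C}$ set $\hat P_k(y)=\int\log|y-\zeta(p)|\,d\sigma_k(p)$. Then $P_{\sigma_k}\geq c_0\hat P_k\circ\zeta-C$. So for some $\epsilon>0$ and all large $k$,
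\[ \zeta(R_k)\subset W_k:=\{y\in\mathbb{D}:\hat P_k(y)<-\epsilon k\}. \]
By Jensen's inequality $\int_{\mathbb{D}}e^{-\hat P_k}\leq C$, so $W_k$ has area at most $Ce^{-\epsilon k}$. Hence almost every $y$ lies in only finitely many $W_k$. By \eqref{eq:nufinite} and Fubini's theorem,
\[ \int_{U'\cap\{\zeta=y\}}e^{-\Phi}\,|dz_2\wedge\dots\wedge dz_n|^2<\infty\qquad\text{for almost every }y. \]

The Ohsawa-Takegoshi theorem \cite{OT} applies on the Stein manifold $U'$, as $\zeta$ is bounded, $d\zeta\neq0$ and $\Phi$ is psh. It says that a holomorphic function on $U'\cap\{\zeta=y\}$ which is square integrable with weight $e^{-\Phi}$ has a holomorphic extension in $L^2(U',e^{-\Phi}|\Omega|^2)$. So for almost every $y$ there is $f\in\mathcal{O}(U)\cap L^2(\nu)$ with $f=1$ on $U'\cap\{\zeta=y\}$. For all but countably many $y$ the hypersurfaces $\{\zeta=y\}$ and $\{h=0\}$ have no common component, and then $f=1$ on all of $U\cap\{\zeta=y\}$.

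It follows that each coordinate function maps the common zero set of $\mathcal{O}(U)\cap L^2(\nu)$ to a set of zero area. This analytic set therefore has no component of positive dimension. It contains $\Sigma\cap U$, so $\Sigma$ is finite.
\end{proof}

To get uniform constants we consider a sequence $\omega_i=\omega_X+\ddbar u_i$ satisfying (1), (2), (3) with the same $A$ and $K$. Let $F_i,G_i$ be the corresponding functions.

\begin{lemma}\label{lem:limit}
Along a subsequence $u_i\to u$ and $G_i\to G$, in $L^1$ and almost everywhere. The current $\omega=\omega_X+\ddbar u$ satisfies (1), (2), (3), with $F=Au-G$.
\end{lemma}

\begin{proof}
By Jensen's inequality $\int F_i\,dV\leq0$, so $\sup G_i\geq A\int u_i\,dV\geq-C$. The functions $G_i-\sup G_i$ are bounded in $L^1$. If $\sup G_i\to\infty$ along a subsequence, then $e^{F_i}\leq e^{-G_i}\to0$ in measure. This is impossible, because the $e^{F_i}$ have integral 1 and are uniformly integrable by (2).

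So $u_i$ and $G_i$ converge along a subsequence, and by uniform integrability $e^{F_i}\to e^F$ in $L^1$. By (P5) we have $\MA(u)\geq e^FdV$. The right hand side has mass 1, so equality holds. Condition (2) follows from Fatou's lemma, and \eqref{eq:G} passes to the limit.
\end{proof}

We pass to this subsequence, and let $\nu$ and $\Sigma$ refer to the limit. The next lemma is a form of the semicontinuity and strong openness theorems of Demailly-Koll\'ar~\cite{DK}, Guan-Zhou~\cite{GuZh} and Hiep~\cite{Hiep}; for klt pairs see Darvas-Zhang~\cite{DZ}. We give a direct proof, since we make no assumption on the singularities of $X$.

\begin{lemma}\label{lem:open}
Let $f\in L^2(\nu)$ be a bounded holomorphic function on a standard neighborhood $U$, and let $\epsilon>0$. There are $p>1$ and $C>0$ such that for all large $i$ we can find $f_i\in\mathcal{O}(U)$ with
\[ \int_U|f_i-f|^2\,dV\leq\epsilon,\qquad\int_U|f_i|^2e^{-pG_i}\,dV\leq C. \]
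\end{lemma}

\begin{proof}
Define $H_i\leq0$ and $\Phi_i$ by \eqref{eq:H}, with $C_2$ independent of $i$. Let $\tau:\mathbb{R}\to[0,1]$ be smooth, with $\tau=0$ on $(-\infty,-2]$, $\tau=1$ on $[-1,\infty)$ and $|\tau'|\leq2$. Let $T>1$ and $p=1+1/T$. We claim that there is a function $w_i$ such that $f_i=\tau(H_i/T)f-w_i$ is holomorphic on $U'$ and
\begin{equation}\label{eq:L2}
\int_U|w_i|^2e^{-pH_i}dV\leq4e^5\int_{\{-2T\leq H_i\leq-T\}}|f|^2e^{-H_i}dV.
\end{equation}

Suppose first that $H_i$ and $\Phi_i$ are smooth. The weight $\phi=\Phi_i+H_i/T+e^{H_i/T}$ satisfies $\ddbar\phi\geq T^{-2}e^{H_i/T}\,i\partial H_i\wedge\bar\partial H_i$. The form $\beta=f\bar\partial\tau(H_i/T)$ is supported in $\{-2T\leq H_i\leq-T\}$, and $|\beta|^2_{\ddbar\phi}\leq4e^2|f|^2$. H\"ormander's estimate on Stein manifolds \cite{D82} gives a solution of $\bar\partial w_i=\beta$ with
\[ \int|w_i|^2e^{-\phi}|\Omega|^2\leq\int|\beta|^2_{\ddbar\phi}\,e^{-\phi}|\Omega|^2. \]
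(As usual one adds a multiple of $|z|^2$ to $\phi$ and lets it tend to zero.) This implies \eqref{eq:L2}. In general we apply this on relatively compact Stein subdomains of $U'$ to the mollifications of $H_i$ and $\Phi_i$ in the coordinates $(\zeta,z_2,\dots,z_n)$, and take weak limits. The integrands on the right stay bounded in this process, since $\Phi_i-H_i$ is smooth on $U'$. This proves the claim, and $f_i$ extends to $U$.

For fixed $T$ the integrand on the right of \eqref{eq:L2} is bounded uniformly in $i$. So the upper limit of the integral as $i\to\infty$ is at most $\int_{\{H\leq-T\}}|f|^2e^{-H}dV$, which tends to zero as $T\to\infty$. Also $\Vol\{H_i\leq-T\}\leq C/T$. For a large fixed $T$ we thus get $\int|f_i-f|^2dV\leq\epsilon$ for all large $i$. The second estimate follows from \eqref{eq:L2}, because $H_i\geq-2T$ wherever $\tau(H_i/T)\neq0$.
\end{proof}

We can now construct the barriers needed in Theorem~\ref{thm:schwarz}. The lower bound for $u_i$ below follows an idea of Di Nezza-Lu~\cite{DNL}.

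\begin{proposition}\label{prop:barrier}
Let $W$ be a neighborhood of $\Sigma$. There is a constant $C$ such that for all large $i$ we have $u_i\geq-C$ on $X\setminus W$, and there is a $\frac12\omega_X$-psh function $\psi_i$ with $u_i-C\leq\psi_i\leq u_i$. If $\Sigma=\emptyset$, then also $\limsup_i\Vert e^{F_i}\Vert_{L^p}<\infty$ for some $p>1$.
\end{proposition}

\begin{proof}
Let $x\in\Sigma$. By Proposition~\ref{prop:finite} we can choose a standard neighborhood of $x$, a small $R>0$, and finitely many bounded holomorphic functions $f^1,\dots,f^l\in L^2(\nu)$ on this neighborhood, with no common zeros on $\{R\leq|z|\leq2R\}$. Write $B_x=\{|z|<R\}$ and $B_x'=\{|z|<2R\}$. We arrange that the sets $B_x'$ are disjoint and contained in $W$.

Apply Lemma~\ref{lem:open} to each $f^a$, with $\epsilon$ small. By the mean value inequality on analytic sets, the resulting functions $f^a_i$ are uniformly close to $f^a$ near the closure of $B_x'$. So $\sum_a|f_i^a|^2$ is bounded above on $B_x'$, and bounded away from zero on $B_x'\setminus B_x$. The norms $|df_i^a|_{\omega_X}$ are also bounded on $B_x'$, since by the open mapping theorem the $f_i^a$ have uniformly bounded local extensions to the ambient space.

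Choose $\xi_x\in C_c^\infty(B_x')$ equal to 1 near the closure of $B_x$, and let
\[ \phi_i=\sum_{x\in\Sigma}\xi_x\log\sum_a|f_i^a|^2-C, \]
with $C$ such that $\phi_i\leq0$. Then $\phi_i$ is uniformly bounded outside $\bigcup B_x$, and $\delta\phi_i$ is $\frac14\omega_X$-psh for some $\delta>0$ independent of $i$. Near each point outside $\Sigma$ we can apply Lemma~\ref{lem:open} to $f=1$, getting $|f_i|\geq1/2$ on a smaller neighborhood. Finitely many of these neighborhoods cover $X\setminus\bigcup B_x$. Hence there is $p>1$ such that
\begin{equation}\label{eq:Lp}
\int_Xe^{\phi_i-pG_i}dV\leq C\qquad\text{for all large }i.
\end{equation}
If $\Sigma=\emptyset$ we can take $\phi_i=0$, and since $F_i\leq-G_i$ this proves the last assertion.

By \eqref{eq:Lp} the functions $e^{\phi_i+F_i}$ are bounded in $L^p$. By (P4) and H\"older's inequality, the functions $e^{\phi_i-u_i/\delta+F_i}$ are bounded in $L^{p'}$ for large $i$, where $1<p'<p$. So (P1) gives $\omega_X$-psh functions $-C\leq v_i\leq0$ and a constant $c>0$ with
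\[ \MA(v_i)\geq c\,e^{\phi_i-u_i/\delta}\MA(u_i). \]
The function $b_i=\frac14v_i+\delta\phi_i-M$ is $\frac12\omega_X$-psh. On $\{u_i<b_i\}$ we have $\phi_i-u_i/\delta\geq M/\delta$. For a large fixed $M$ it follows that $\MA(b_i)\geq2\MA(u_i)$ on this set. By (P2) the set has zero measure for $\MA(u_i)=e^{F_i}dV$, so it is empty. Thus $u_i\geq b_i$ on $X$, while $b_i\geq-C$ outside $\bigcup B_x$.

Finally, recall that $\omega_X=\ddbar\rho$ on $B_x'$, so $u_i+\rho/2$ is $\frac12\omega_X$-psh there. Choose $M'$ independent of $i$ such that $\rho/2\leq M'$ on each $B'_x$, and $\rho/2-M'<b_i$ on each $B_x'\setminus B_x$. Define
\[ \psi_i=\begin{cases}\max\{b_i,\ u_i+\rho/2-M'\}&\text{on each }B_x',\\ b_i&\text{elsewhere.}\end{cases} \]
Since $u_i\leq0$, we have $\psi_i=b_i$ on $B_x'\setminus B_x$, and so $\psi_i$ is $\frac12\omega_X$-psh. Clearly $\psi_i\leq u_i$. On $B_x$ we have $\psi_i\geq u_i-C$ by construction, and outside these balls $\psi_i=b_i\geq-C\geq u_i-C$.
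\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If there is no such constant $C$, then there are currents $\omega_i$ satisfying (1), (2), (3) for which $\omega_i\geq i^{-1}\omega_X$ fails. Pass to a subsequence as in Lemma~\ref{lem:limit}. Proposition~\ref{prop:barrier} and Theorem~\ref{thm:schwarz} give $\omega_i\geq c\,\omega_X$ for large $i$, with $c>0$ independent of $i$. This is a contradiction. Applying Proposition~\ref{prop:barrier} to a constant sequence shows that $u$ is locally bounded outside the finite set $\Sigma$.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem~\ref{thm:critical}]
If the estimate fails, then there are currents $\omega_i$ satisfying the hypotheses with $\mathrm{osc}_X\,u_i+\Vert e^{F_i}\Vert_{L^{1+1/i}}\geq i$. By Fatou's lemma the limit in Lemma~\ref{lem:limit} satisfies $\int F_+^n\,\omega^n\leq K$. So $\Sigma=\emptyset$ by Proposition~\ref{prop:finite}, and Proposition~\ref{prop:barrier} with $W=\emptyset$ gives a contradiction.
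\end{proof}

\section{Sharpness of the exponents}\label{sec:examples}

For $z\in\mathbb{C}^m$ with $0<|z|\leq1/2$, let $t=-\log|z|^2>1$, and consider the cusp metric
\[ \eta=\ddbar(-\log t)=\frac{\ddbar\log|z|^2}{t}+\frac{i\partial t\wedge\bar\partial t}{t^2},\qquad\det\eta=\frac{1}{t^{m+1}|z|^{2m}}. \]
The origin is at infinite distance, and $\{t>T\}$ has $\eta$-volume comparable to $T^{-m}$. Fix a cutoff function $0\leq\xi(z)\leq1$, supported in $\{|z|<1/2\}$ and equal to 1 on $\{|z|\leq1/4\}$. Fix also a smooth psh function $\kappa$ on $\mathbb{C}^m$ which is constant near 0 and equals $\log(1+|z|^2)$ for $|z|\geq1/8$.

In both examples $\omega$ will be a smooth K\"ahler metric outside $\{z=0\}$, and near this set we will have
\begin{equation}\label{eq:asymp}
u=O(\log t),\qquad u\leq C,\qquad F=mt+O(\log t),\qquad\Ric(\omega)\geq-C\omega.
\end{equation}
These properties imply (1) and (3). Indeed, for small $\epsilon>0$ the function $-(1+\epsilon\xi t)^{1/2}$ has full mass \cite[Example 2.14]{GZ}, and $u$ is less singular, so $u$ has full mass. For large $A$ we have $\Ric(\omega)\geq-A\omega$ outside $\{z=0\}$. This inequality extends across $\{z=0\}$ because $Au-F$ is bounded above.

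\begin{proof}[The example in Theorem~\ref{thm:critical}]
Take $m=n$ and $\omega=\ddbar(M\kappa-\xi\log t)$. For large $M$ this defines a positive current on $\mathbb{P}^n$ in the class of $\omega_X=M\omega_{FS}$, which is a K\"ahler metric outside the origin. Near the origin $\omega=\eta$, and
\[ \Ric(\eta)=n\,\ddbar\log|z|^2-(n+1)\eta\geq-(n+1)\eta. \]
So \eqref{eq:asymp} holds, and $\int_{\{F>s\}}\omega^n=O(s^{-n})$. The potential is unbounded and the diameter is infinite.
\end{proof}

The second example is a cusp along a rational curve, where the metric on the curve is moved by automorphisms as we go out along the cusp. Twisted models of this kind along divisors appear in Addison~\cite{Add}.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Take $m=n-1$, let $w$ be an affine coordinate on $\mathbb{P}^1$, and set
\[ \Psi(z,w)=\log(t+|w|^2)-2\log t. \]
With $\vartheta=dw-w\,\partial t/t$, a direct calculation gives
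\begin{equation}\label{eq:model}
\ddbar\Psi=\frac{t+2|w|^2}{t+|w|^2}\,\eta+\frac{t}{(t+|w|^2)^2}\,i\vartheta\wedge\bar\vartheta.
\end{equation}
This extends to a K\"ahler metric on $\{0<|z|\leq1/2\}\times\mathbb{P}^1$. Define
\[ \omega=\ddbar\big(\xi\Psi+(1-\xi)\log(1+|w|^2)+M\kappa\big). \]
This form is positive on each fiber $\{z\}\times\mathbb{P}^1$ with $z\neq0$. So for large $M$ it is a K\"ahler metric on the complement of the curve $\Gamma=\{0\}\times\mathbb{P}^1$ in $\mathbb{P}^m\times\mathbb{P}^1$. We have $\omega=\omega_X+\ddbar u$, where $\omega_X=M\omega_{\mathbb{P}^m}+\omega_{\mathbb{P}^1}$, and $-3\log t-C\leq u\leq C$ near $\Gamma$. In particular $\omega$ extends as a positive current.

Near $\Gamma$ we have $\omega=\ddbar\Psi$, and by \eqref{eq:model}
\[ \det\omega=\frac{(t+2|w|^2)^m}{t^m|z|^{2m}(t+|w|^2)^{m+2}}. \]
Thus $F=mt+O(\log t)$, uniformly in $w$. Writing $\tilde\Psi(z,w)=\Psi(z,\sqrt2w)$, we have
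\[ -\log\det\omega=m\log|z|^2+(m+2)\Psi-m\tilde\Psi+(m+4)\log t. \]
Formula \eqref{eq:model} shows that $\eta\leq\omega$ and $\ddbar\tilde\Psi\leq2\omega$. Hence near $\Gamma$
\[ \Ric(\omega)\geq\big((m+2)-2m-(m+4)\big)\omega=-2n\,\omega, \]
and so \eqref{eq:asymp} holds.

By \eqref{eq:model} the fibers all have the same area, and the coefficient of $\eta$ lies in $[1,2]$. Therefore $\int_{\{t>T\}}\omega^n\leq CT^{-m}$, which gives $\int_{\{F>s\}}\omega^n\leq Cs^{-(n-1)}$. Finally, at the point $(z,0)$ the restriction of $\omega$ to the fiber is $t^{-1}\,i\,dw\wedge d\bar w$. This tends to zero as $z\to0$, so $\omega$ is not a K\"ahler current.
\end{proof}

\end{document}
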